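# Diffractive electroproduction of ρ excitations of arbitrary spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We give the complete spin decomposition of the $q\bar q$ pair produced in forward photon diffraction, and extend the transverse amplitudes to all momentum transfers. Besides the $1^{--},3^{--},\dots$ states studied so far, a transverse photon produces the unnatural parity series $2^{--},4^{--},\dots$. For light quarks and any eikonal dipole amplitude, we prove that the helicity conserving cross section of this series is at least that of all the $3^{--},5^{--},\dots$ states together. For any non-negative unintegrated gluon distribution and $Q^2\ge M^2$, the forward $2^{--}$ cross section lies between $5/7$ and $20/7$ times the transverse $3^{--}$ cross section, and both constants are optimal. For a gluon of constant anomalous dimension we find the relative rates and $\sigma_L/\sigma_T$ in closed form for every spin. We also discuss infrared sensitivity, bound states and massive quarks.

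---

Pionic systems of mass $M=1.3$–$1.8$ GeV have been produced diffractively in fixed target experiments, at HERA and in ultraperipheral collisions [1]. They are usually interpreted as a mixture of $\rho'(1^-)$ resonances and the $\rho_3(1690)$. Martin, Ryskin and Teubner [2] estimated both components by projecting the open $q\bar q$ amplitude onto $J=1$ and $J=3$ and using parton–hadron duality [3]. They obtained a $3^-$ rate about a tenth of the $1^-$ rate, with $\sigma_T(3^-)$ uncertain by a factor of two because of an infrared cut-off. Caporale and Ivanov [4] later computed all the $\rho_3$ helicity amplitudes with a quark model wave function, and found large helicity flip terms. The underlying non-conservation of orbital angular momentum is discussed in [5].

These studies treat odd $J$ only, and their predictions are numerical results for a chosen gluon. Analytic formulae are known for $J=1$ [3,6] and, in the heavy meson limit, for $J=3$ [4]. We know of no calculation of the even spins. Here we show that these carry at least half of the helicity conserving transverse cross section with $J>1$. We then obtain optimal bounds on the $2^-$ and $3^-$ rates which do not depend on the shape of the gluon. As in [2,4], we keep only the $q\bar q$ component of the photon, and the interaction leaves the quark helicities and momentum fractions unchanged.

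We begin with massless quarks and arbitrary momentum transfer $t$. Let $\mathbf n$ be the direction of the quark in the pair rest frame, with polar angle $\theta$ and $c=\cos\theta$. Its momentum fraction is $z=(1+c)/2$ and its relative transverse momentum is $k_T=\frac12M\sin\theta$. Take a photon of helicity $+1$ and polarisation vector $\mathbf e$. The two helicity components of its wave function are proportional to $z\,\phi$ and $(1-z)\,\phi$, where [7]

$$\phi(\mathbf k_T,z)=\frac{\mathbf e\cdot\mathbf k_T}{k_T^2+z(1-z)Q^2}.\tag{1}$$

The interaction multiplies the Fourier transform $\tilde\phi(\mathbf r,z)$ by a dipole amplitude $N(\mathbf r,z;t)$. This may be complex, and may include any number of rescatterings on a proton or a nucleus. Both helicity components are therefore multiplied by the same factor

$$I(\mathbf n)=\frac1{\phi(\mathbf k_T,z)}\int d^2r\;e^{-i\mathbf k_T\cdot\mathbf r}\,N(\mathbf r,z;t)\,\tilde\phi(\mathbf r,z).\tag{2}$$

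Pomeron exchange is $C$-even, so $N(-\mathbf r,1-z;t)=N(\mathbf r,z;t)$. Under $(\mathbf k_T,z)\to(-\mathbf k_T,1-z)$ both $\phi$ and the integral in (2) change sign. Hence $I(-\mathbf n)=I(\mathbf n)$.

At fixed $M$ the undistorted pair is created by the current $\bar u\boldsymbol\gamma v$, which is transverse to $\mathbf n$. The two helicity amplitudes of the outgoing pair are thus the circular components of the vector field

$$\mathbf X(\mathbf n)=I(\mathbf n)\,[\mathbf e-\mathbf n(\mathbf n\cdot\mathbf e)],\tag{3}$$

and the cross section is proportional to $\int d\Omega\,|\mathbf X|^2$. We assume that it is finite, which is equivalent to $I$ being square integrable.

Now expand $I=\sum I_{Lm}Y_{Lm}$, where only even $L$ occur. The product $Y_{Lm}\mathbf e$ is a sum of vector spherical harmonics $\mathbf Y^L_{J\lambda}$ with helicity $\lambda=m+1$ and $J=L+1,\,L,\,L-1$. All have $P=C=-1$. The squares of the Clebsch–Gordan coefficients are, respectively [8],

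$$C_+^2=\frac{(L+\lambda)(L+\lambda+1)}{(2L+1)(2L+2)},\quad C_0^2=\frac{(L+\lambda)(L-\lambda+1)}{2L(L+1)},\quad C_-^2=\frac{(L-\lambda)(L-\lambda+1)}{2L(2L+1)}.\tag{4}$$

They add up to one. The harmonic $\mathbf Y^J_{J\lambda}$ is already transverse to $\mathbf n$. The transverse parts of $\mathbf Y^{J-1}_{J\lambda}$ and $\mathbf Y^{J+1}_{J\lambda}$ are $\sqrt{(J+1)/(2J+1)}$ and $\sqrt{J/(2J+1)}$ times the same normalised electric multipole [8]. The partial wave amplitudes of (3) are therefore

$$A_{J\lambda}=C_0(J)\,I_{J,\lambda-1}\qquad(J\text{ even}),\tag{5}$$

$$A_{J\lambda}=\sqrt{\tfrac{J+1}{2J+1}}\;C_+(J-1)\,I_{J-1,\lambda-1}+\sqrt{\tfrac{J}{2J+1}}\;C_-(J+1)\,I_{J+1,\lambda-1}\qquad(J\text{ odd}).\tag{6}$$

Let $\sigma_{J\lambda}\propto|A_{J\lambda}|^2$ denote the cross section at given $M$ and $t$. Our first result is that, for every dipole amplitude,

$$\boxed{\;\sum_{J=2,4,\dots}\sigma_{J\lambda}\;\ge\sum_{J=3,5,\dots}\sigma_{J\lambda}\qquad(\lambda=1\text{ or }0).\;}\tag{7}$$

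To prove it, apply the Cauchy–Schwarz inequality to (6):

$$|A_{J\lambda}|^2\le C_+^2(J-1)\,|I_{J-1,\lambda-1}|^2+C_-^2(J+1)\,|I_{J+1,\lambda-1}|^2 .$$

In the sum over $J=3,5,\dots$, each even $L\ge2$ appears with weight at most $C_+^2+C_-^2=1-C_0^2$. In the sum over even $J$ it appears with weight $C_0^2$. For $\lambda=0$ and $\lambda=1$, eq. (4) gives $C_0^2=\frac12$ for all such $L$, and (7) follows.

For $\lambda=-1,\pm2$ we have $C_0^2\ge\frac13$ whenever $I_{L,\lambda-1}$ exists, so (7) holds with a factor 2 on the left. All these inequalities survive integration over $M$ and $t$, with no assumption about diffractive slopes.

We now specialise to $t=0$, where only $\lambda=1$ survives and $I$ is proportional to the distortion factor $I_T(c)$ of [2]. Inserting (4) into (5) and (6) gives $|A_{J1}|^2\propto(2J+1)T_J^2$, where

$$T_J=\int_0^1dc\;w_J(c)\,I_T(c),\qquad w_J=\begin{cases}P_J,&J\text{ even},\\[1mm]\dfrac{(J+1)P_{J-1}+JP_{J+1}}{2J+1},&J\text{ odd}.\end{cases}\tag{8}$$

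Completeness gives $\sum_J(2J+1)T_J^2=\int_0^1dc\,(1+c^2)I_T^2$. With the normalisation and common slope $b$ of [2], and $\mathcal N=4\pi^2e_q^2\alpha/[3b(Q^2+M^2)^2]$, we obtain

$$\frac{d\sigma_T(J)}{dM^2}=\mathcal N\,\frac{M^2}{4}\,(2J+1)\,T_J^2,\tag{9}$$

$$\frac{d\sigma_L(J)}{dM^2}=\mathcal N\,\frac{Q^2}{8}\,\frac{J(J+1)}{2J+1}\left[\int_0^1dc\,(P_{J-1}-P_{J+1})\,I_L\right]^2\quad(J\text{ odd}).\tag{10}$$

Eq. (10) follows from $d^1_{10}d^J_{10}=(1-c^2)P_J'/\sqrt{2J(J+1)}$. This product is odd in $c$ for even $J$, so forward longitudinal photons produce no even spins. The same argument fails for transverse photons, because $d^1_{11}d^2_{11}=\frac14(1+c)^2(2c-1)$ has the even part $\frac12P_2(c)$. The $2^-$ wave is thus present in the amplitude of [2], although it was not included in the spectrum given there.

Two exact relations follow from (8):

$$(2J+1)T_J=(J+1)T_{J-1}+J\,T_{J+1}\quad(J=3,5,\dots),\tag{11}$$

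$$\sum_{J=2,4,\dots}(2J+1)T_J^2=\int_0^1dc\,I_T^2-\Big(\int_0^1dc\,I_T\Big)^2.\tag{12}$$

In particular $7T_3=4T_2+3T_4$, so a forward transverse $3^-$ signal requires an even spin partner. The unnatural parity cross section is the angular variance of the distortion, in analogy with the Good–Walker description of dissociation [9].

To constrain individual spins we use the two-gluon form of the amplitudes. Define

$$a=\frac{Q^2-M^2}{Q^2+M^2},\qquad K^2=\tfrac14(Q^2+M^2)(1-c^2),\qquad u=\frac{\ell_T^2}{K^2},\qquad D=1+2au+u^2 .$$

Let $d\mu=\alpha_Sf(x,\ell_T^2)\,d\ell_T^2/\ell_T^4$, where $f$ is the unintegrated gluon distribution. Eqs. (3) and (4) of [2] then read $I_{L,T}=\int d\mu\,\kappa_{L,T}(u)$, with

$$\kappa_L=1-D^{-1/2},\qquad \kappa_T=\frac{(a+u)D^{-1/2}-a}{2(1-a)},\qquad \frac{d\kappa_T}{du}=\frac{1+a}{2D^{3/2}}.\tag{13}$$

We assume only that $f\ge0$, and impose no cut-off on $K$. By (13), $I_T$ is positive and increases with $c$. At $Q^2=0$ this remains true in the weak sense, since $\kappa_T$ becomes a step function at $u=1$.

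Our second result is

$$\boxed{\;\tfrac57\,\sigma_T(3^-)\;\le\;\sigma(2^-)\;\le\;\tfrac{20}7\,\sigma_T(3^-)\qquad(Q^2\ge M^2).\;}\tag{14}$$

The lower bound holds for all $Q^2$. So does the upper bound if $20/7$ is replaced by $80/7$. None of the three constants can be improved. In addition, for all $Q^2$,

$$|T_J|\le T_2\le T_1\qquad(J\ge2).\tag{15}$$

For the proof, note that $\int_0^1w_J\,dc=0$ for $J\ge2$. Integration by parts gives $T_J=\int\tau_J\,dI_T$, where $\tau_J(c)=\int_c^1w_J$ and $dI_T\ge0$. Explicitly,

$$\tau_2=\tfrac12c(1-c^2),\qquad \tau_3=\tfrac14(1+3c^2)\,\tau_2 .\tag{16}$$

Thus $T_2>0$ for $Q^2>0$, and

$$\frac{T_3}{T_2}=\frac{1+3\langle c^2\rangle}{4},\qquad \frac{\sigma_T(3^-)}{\sigma(2^-)}=\frac75\Big(\frac{T_3}{T_2}\Big)^2,\tag{17}$$

where the average is taken with the positive weight $\tau_2\,dI_T$. The limits $0\le\langle c^2\rangle\le1$ give the constants $80/7$ and $5/7$.

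For a single value of $\ell_T$ the weight is

$$c^2u\,\kappa_T'(u)\,dc\;\propto\;c^2(1-c^2)^2\,\big(1+2a/u+1/u^2\big)^{-3/2}\,dc .\tag{18}$$

If $a\ge0$, the last factor increases with $c$. Dropping it can only lower the average, so

$$\langle c^2\rangle\ge\frac{\int_0^1c^4(1-c^2)^2dc}{\int_0^1c^2(1-c^2)^2dc}=\frac13 .$$

This persists under any positive superposition of $\ell_T$ values. It gives $T_3/T_2\ge\frac12$, which completes (14).

Each constant is approached by a gluon concentrated at one value of $\ell_T$:

- For $\ell_T\to\infty$ the last factor in (18) tends to one, which gives $20/7$.
- For $\ell_T\to0$ the weight tends to a multiple of $c^2dc/(1-c^2)$. This diverges at $c=1$, so $\langle c^2\rangle\to1$, which gives $5/7$.
- At $Q^2=0$ the weight sits at $c^2=1-4\ell_T^2/M^2$, so $\ell_T\to M/2$ from below gives $80/7$.

To obtain (15), use $\tau_J=(1-c^2)P_J'/[J(J+1)]$ for even $J$. The polynomial $P_J'(c)/c$ is proportional to the Jacobi polynomial $P^{(1,1/2)}_{J/2-1}(2c^2-1)$, whose modulus on $0\le c\le1$ is largest at $c=1$ [10]. Hence $|\tau_J|\le\tau_2$. Odd $J$ follow from (11), and $T_1-T_2=\int_0^1(1-c^2)I_T\,dc\ge0$.

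There is a similar bound for longitudinal photons. From (10), $\sigma_L(3^-)/\sigma_L(1^-)=\frac78\langle5c^2-1\rangle^2$, now with the weight $(1-c^2)I_L\,dc$. We have

$$\kappa_L'=(a+u)D^{-3/2},\qquad \kappa_L''=[1-a^2-2(a+u)^2]D^{-5/2}.$$

For $a\ge1/\sqrt3$ the kernel is therefore increasing and concave, and it vanishes at $u=0$. It follows that $I_L$ increases with $c$ while $(1-c^2)I_L$ decreases. Then $\frac15\le\langle c^2\rangle\le\frac13$, and

$$\frac{\sigma_L(3^-)}{\sigma_L(1^-)}\le\frac7{18}\qquad\big(Q^2\ge(2+\sqrt3)M^2\big).\tag{19}$$

Equality is approached as $\ell_T\to0$.

The inequality (7) with $\lambda=1$ is also optimal, as we see from the Bjorken limit. Let $Q^2\to\infty$ at fixed $a>-1$ and fixed $f$. Suppose that $\alpha_Sf\le{\rm const}\,(\ell_T^2)^\gamma$ for some $0<\gamma<\frac12$, so that $I_T\le{\rm const}\,(K^2)^{\gamma-1}$. Both $(\int I_T\,dc)^2$ and $\int(1-c^2)I_T^2\,dc$ are then $O(Q^{4\gamma-4})$. They are negligible beside $\int I_T^2\,dc$, which exceeds ${\rm const}/Q^2$ from the region $K^2<1$ GeV$^2$ alone. Eq. (12) and completeness give

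$$\frac{\sum_{J\text{ even}}\sigma_T(J)}{\sum_J\sigma_T(J)}\to\frac12,\qquad\frac{\sigma_T(1^-)}{\sum_J\sigma_T(J)}\to0 .\tag{20}$$

Half of the leading twist forward $q\bar q$ cross section thus has unnatural parity.

The whole spectrum can be written down when the anomalous dimension is constant. Put $\alpha_Sf=A(\ell_T^2)^\gamma$ with $0<\gamma<1$, and $\nu=1-\gamma$. Without the leading logarithmic approximation,

$$I_L=\frac{\pi A}{\sin\pi\nu}\,\frac{P_\nu(a)}{K^{2\nu}},\qquad I_T=\frac{I_L}{H},\qquad H=\frac{2\nu P_\nu(a)}{(1+a)P_\nu'(a)}.\tag{21}$$

Mellin transforms of this kind are familiar from BFKL treatments of diffraction [11]. To derive (21) for $a>0$, write

$$D^{-1/2}=\frac1\pi\int_0^\pi\frac{d\varphi}{1+u\zeta},\qquad \zeta=a+i\sqrt{1-a^2}\cos\varphi .$$

The $u$ integral then gives $\pi\zeta^\nu/\sin\pi\nu$, and the $\varphi$ average of $\zeta^\nu$ is Laplace's integral for $P_\nu(a)$. The result extends to $a>-1$ by analyticity. The formula for $I_T$ follows from $u\,\kappa_T'=\frac12(1+a)\,\partial\kappa_L/\partial a$ and an integration by parts.

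The angular integrals are [12]

$$p_n\equiv\frac{\int_0^1P_{2n}(c)\,(1-c^2)^{\gamma-1}dc}{\int_0^1(1-c^2)^{\gamma-1}dc}=\frac{(\frac12)_n\,(1-\gamma)_n}{n!\,(\frac12+\gamma)_n},\tag{22}$$

where $(y)_n=y(y+1)\cdots(y+n-1)$. For odd $J$, successive moments have the ratio $p_{(J+1)/2}/p_{(J-1)/2}=J(J+1-2\gamma)/[(J+1)(J+2\gamma)]$. Substitution in (8)–(10) gives

$$\frac{T_J}{T_1}=\frac{1+2\gamma}{1+\gamma}\times\begin{cases}p_{J/2},&J\text{ even},\\[1mm]p_{(J-1)/2}\,\dfrac{J(J+1)+2\gamma}{(J+1)(J+2\gamma)},&J\text{ odd},\end{cases}\tag{23}$$

$$R_J\equiv\frac{\sigma_L(J)}{\sigma_T(J)}=\frac{Q^2}{M^2}\;\frac{2J(J+1)\,\gamma^2}{[J(J+1)+2\gamma]^2}\;H^2\qquad(J\text{ odd}).\tag{24}$$

For $J=1$ and $H=1$, eq. (24) is the leading logarithmic formula $(Q^2/M^2)\gamma^2/(1+\gamma)^2$ of [3,6]. The exact factor at $Q^2\gg M^2$ is $H=2/(2-\gamma)$. The ratios of the lowest waves are independent of $Q^2/M^2$:

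$$\frac{\sigma(2^-)}{\sigma_T(1^-)}=\frac53\Big(\frac{1-\gamma}{1+\gamma}\Big)^2,\quad\frac{\sigma_T(3^-)}{\sigma(2^-)}=\frac7{20}\Big(\frac{6+\gamma}{3+2\gamma}\Big)^2,\quad\frac{\sigma_L(3^-)}{\sigma_L(1^-)}=\frac72\Big(\frac{1-\gamma}{3+2\gamma}\Big)^2.\tag{25}$$

A constant $\gamma$ implies $R_3/R_1=6(1+\gamma)^2/(6+\gamma)^2<\frac12$. The values in [2] at $Q^2=10$ GeV$^2$ have $R_3>R_1$. That calculation changes the form of the gluon at $\ell_T^2=1.75$ GeV$^2$, close to the scales being sampled, so no single $\gamma$ describes it. At such $Q^2$ one should use (14) rather than (25).

We can now identify the origin of the infrared uncertainty found in [2]. A cut-off $K>K_0$ removes the region $1-c^2<s_0=4K_0^2/(Q^2+M^2)$. Since $w_J(1)=1$ for all $J$, it subtracts almost the same amount $\delta T_J$ from each low partial wave. Using $w_1=\frac12(1+c^2)$ and $w_1-w_3=\frac58(1-c^2)(1+3c^2)$, we find

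$$0\le\delta T_1-\delta T_3\le\frac{5s_0}{2-s_0}\,\delta T_1 .\tag{26}$$

For $Q^2=10$ GeV$^2$, $M>1.3$ GeV and $K_0\le0.3$ GeV the coefficient is below $0.08$. The difference $T_1-T_3$ is therefore much more stable than either term. Table 1 shows this in the published numbers: $\sigma_T(3^-)$ changes by a factor of two, while the corresponding difference changes by less than 1%.

| $K_0$ (GeV) | $\sigma_T(1^-)$ (nb) | $\sigma_T(3^-)$ (nb) | $\sqrt{\sigma_T(1^-)/3}-\sqrt{\sigma_T(3^-)/7}$ (nb$^{1/2}$) |
|---|---|---|---|
| 0.1 | 26.7 | 1.6 | 2.51 |
| 0.3 | 24.0 | 0.8 | 2.49 |

*Table 1: Cross sections from [2] for $Q^2=10$ GeV$^2$ and $1.3<M<1.8$ GeV. The last column represents $T_1-T_3$ only approximately, because the entries are integrated over $M$.*

The bounds (14) are linear in the cross sections, so they apply to the whole mass interval. If the first row is taken to represent the result without a cut-off, we estimate

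$$1.1\ {\rm nb}\;\lesssim\;\sigma(\gamma^*p\to\rho_2\,p)\;\lesssim\;4.6\ {\rm nb}\qquad(Q^2=10\ {\rm GeV}^2).\tag{27}$$

The upper value treats the higher order enhancement factor of [2,3] as independent of angle. If that factor is evaluated at a scale proportional to $K^2$, it increases with $c$. The lower value needs only monotonicity, so it is unaffected.

The $2^-$ signal does not depend on the use of duality. Suppose instead, following [4], that the mesons are bound states, with the $^3D_2$ and $^3D_3$ levels sharing a nodeless radial wave function. The overlap of (3) with $\mathbf Y^2_{21}$ is $A_{21}$, and that with $\mathbf Y^2_{31}$ is $\sqrt{4/7}\,A_{31}$. Since $0\le T_3\le T_2$ at every $M$, the same holds after the radial integration. For massless quarks at $t=0$ we obtain

$$\sigma(\rho_2)\ge\tfrac54\,\sigma_T(\rho_3)\tag{28}$$

for every such wave function, every non-negative gluon and every $Q^2$.

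Nor does a quark mass $m$ remove the signal. Let $v^2=1-4m^2/M^2$, so that $z=(1+vc)/2$ and $K^2=\frac14(Q^2+M^2)(1-v^2c^2)=2(k_T^2+m^2)/(1-a)$. The interaction multiplies the opposite helicity terms of the photon wave function by $V$, and the equal helicity term by $S$. Here $V=K^2\mathcal I_2$ and $S=K^2\mathcal I_1$, with the integrals $\mathcal I_{1,2}$ of eqs. (29) and (35) of [7].

Write the amplitude as $V$ times the full photon vertex plus $(S-V)$ times the equal helicity term. Contract it with the vertex $\bar u\,\boldsymbol\gamma\cdot\boldsymbol\eta\,v$, where $\boldsymbol\eta$ is any vector in the rest frame. Only the component of $\boldsymbol\eta$ along $\mathbf e$ has an equal helicity part, and the result is

$$2M^2V\,[\boldsymbol\eta^*\!\cdot\mathbf e-v^2(\mathbf n\cdot\boldsymbol\eta^*)(\mathbf n\cdot\mathbf e)]+(S-V)\,\frac{2m^2}{z(1-z)}\,\boldsymbol\eta^*\!\cdot\mathbf e .\tag{29}$$

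The $2^{--},4^{--},\dots$ states involve only $\boldsymbol\eta\perp\mathbf n$. For them (3) still holds, with

$$I=\frac{k_T^2V+m^2S}{k_T^2+m^2}=\int d\mu\;\frac{(aK^2+\ell_T^2)D_m^{-1/2}-a}{1-a},\tag{30}$$

where $D_m=K^4+2aK^2\ell_T^2+\ell_T^4+4m^2\ell_T^2$. Differentiating at fixed $M$,

$$-\frac{\partial I}{\partial K^2}=\int d\mu\;\frac{2\ell_T^2\,[(1+a)k_T^2+(1-a)m^2]}{(1-a)\,D_m^{3/2}}>0 .\tag{31}$$

By (16), the forward $2^{--}$ amplitude is non-zero above threshold for every $m>0$, including in photoproduction.

Taking $\boldsymbol\eta=\mathbf n$ in (29), and dividing by the relative norm $\xi=2m/M$ of this vertex, gives the remaining spin triplet component. The full triplet amplitude is

$$\boldsymbol\Psi=I\,\mathbf e-(1-\xi)\Big[V+\frac{\xi\,(V-S)}{4z(1-z)}\Big]\,\mathbf n(\mathbf n\cdot\mathbf e).\tag{32}$$

To order $v^2$ the second term is a constant times $\mathbf n(\mathbf n\cdot\mathbf e)$, which is pure $J=1$. Spins 2 and 3 then arise only from the $P_2(c)\,\mathbf e$ part of the first term, with weights $C_0^2=\frac12$ and $C_+^2=\frac25$. For charmonium with a common $D$-wave radial function we predict, at $t=0$ and to leading order in $v$,

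$$\frac{\sigma(\psi_2(3823))}{\sigma_T(\psi_3(3842))}=\frac54,\tag{33}$$

whatever the gluon and $Q^2$.

As a check, take the leading logarithmic forms of $\mathcal I_{1,2}$ [7] with the gluon at a fixed scale. Then $\boldsymbol\Psi\propto[{\rm const}+(1-a)v^2c^2]\,\mathbf e-\frac32v^2\,\mathbf n(\mathbf n\cdot\mathbf e)$. Its projections give $\sigma_T(^3D_3)/\sigma_T(^3D_1)=4\,[1+15(Q^2+M^2)/(4M^2)]^{-2}$, in agreement with eq. (18) of [4].

In summary, forward transverse $\rho_3$ production should be accompanied by $2^{--}$ production at a comparable or larger rate. This is a leading order statement, and higher Fock states will correct it. The bounds (14), (15), (19) and (28) concern $t=0$. Inequality (7) holds at all $t$, but places no limit on the $\lambda=\pm3$ states of the $\rho_3$, which can be important at large $|t|$ [4].

The lightest $\rho_2$ has not been established. Quark models place it near 1.7 GeV, with decays to $a_2\pi$, $\omega\pi$ and $\rho\rho$, and it may be broad [13]. Parity forbids its decay to two pions. It would therefore contribute to the diffractive $4\pi$ peak, including the $\omega\pi^0$ channel proposed in [2] for isolating the $\rho_3$, while being absent from both the $\pi^+\pi^-$ spectrum and one-photon $e^+e^-$ annihilation. Partial wave analyses of this peak should include a $2^-$ wave, and (14) predicts its forward strength to within a factor of two about the central value $\frac{10}{7}\sigma_T(3^-)$.
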